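\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\K}{\mathbb K}
\newcommand{\bS}{\mathbb S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\Lie}{\mathcal L\mathit{ie}}
\newcommand{\Ass}{\mathcal A\mathit{ss}}
\newcommand{\LB}{\mathcal L\mathit{ie}\mathcal B}
\newcommand{\LoB}{\mathcal L\mathit{ie}^{\diamond}\mathcal B}
\newcommand{\Frob}{\mathcal F\mathit{rob}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ot}{\otimes}
\newcommand{\lon}{\longrightarrow}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof that the Frobenius properad is Koszul}
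\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Campos, Merkulov and Willwacher that the properad of involutive Lie bialgebras, and hence the properad of Frobenius algebras, is Koszul. A weighted count of directed paths reduces the cobar construction to graphs in which cobrackets precede brackets. A two-colouring of letters then shows that these graphs contribute cohomology only in degree zero. Neither $\frac12$-props nor the Koszulness of the properad of Lie bialgebras is used. The argument also covers Frobenius algebras with a unit and a counit.
\end{abstract}

\maketitle

\section{\bf Introduction}

Lie bialgebras go back to Drinfeld \cite{Dr}. Those which occur in topology tend to be \emph{involutive}: the cobracket followed by the bracket is zero. This is so for the Lie bialgebra of loops on a surface \cite{Tu,Ch} and for its analogues in string topology \cite{CS}. At the chain level, for example in symplectic field theory, one works with a homotopy version of this structure \cite{CFL}. It is governed by the cobar construction $\LoB_\infty$ on the Koszul dual of the properad $\LoB$ of involutive Lie bialgebras.

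\smallskip

To know that this is the right homotopy version, one needs $\LoB_\infty$ to be a resolution of $\LoB$, that is, one needs $\LoB$ to be Koszul in the sense of Vallette \cite{Va}. For the properad $\LB$ of all Lie bialgebras the corresponding result is due to Kontsevich \cite{Ko} and Markl and Voronov \cite{MaVo}, whose tools were $\frac12$-props and a filtration by the number of directed paths. The involutive case was conjectured in \cite{DCTT} and proved by Campos, Merkulov and Willwacher \cite{CMW}. Their proof compares $\LoB_\infty$ with an auxiliary dg properad. The comparison uses several spectral sequences, the Koszulness of the $\frac12$-prop of Lie bialgebras, and a functor from $\frac12$-props to properads twisted by the cohomology of graphs. The cohomology of the auxiliary properad is then obtained from the Koszulness of a family of quadratic algebras, checked by a case-by-case homotopy. We know of no other proof. A recent criterion of Khoroshkin \cite{Kh} gives a new treatment of $\LB$. It concerns properads whose relations have genus zero and whose duals have no operations of positive genus, which excludes both $\LoB$ and its dual.

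\smallskip

In Section 2 we prove the theorem of \cite{CMW} by applying one observation twice: a complex shaped like a cube is acyclic. First, we give each directed path in a graph a suitable multiplicity. Filtering by the resulting number of paths breaks $\LoB_\infty$ into cubes, and only the graphs in which cobrackets precede brackets survive. This one step replaces the $\frac12$-props, the twisted functor and the auxiliary properad. Second, the surviving graphs lead to a complex of words. Colouring the letters alternately black and white breaks this complex into cubes as well, and only degree zero survives. Apart from the standard description of $\LoB_\infty$, we use only the Koszulness of the Lie operad and the Poincar\'e--Birkhoff--Witt theorem. In Section 3 we treat the Frobenius properads, with or without unit and counit.

\smallskip

Several ingredients are borrowed. Our first filtration is a weighted form of the path filtration of \cite{Ko,MaVo}. The complex $W(\Lie)$ below, the passage from Lie words to associative words, and the letters $x_i,u_i$ come from \cite[\S\S 2.7--2.8]{CMW}. The quadratic algebras of \cite{CMW} belong to a class studied by Fr\"oberg \cite{Fr}. Choosing leading monomials which cannot overlap is Anick's method \cite{An}, and a similar use of odd and even indices occurs in \cite{La}. What is new here is the direct reduction in \S\ref{s:normal} and the short proof that results from it.

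\medskip

\noindent{\bf Some notation.} The ground field $\K$ has characteristic zero, so taking coinvariants of a finite group is exact. We write $[k]=\{1,\dots,k\}$ and $\bS_k$ for its permutation group. Differentials have degree $+1$. An operation of arity $(m,n)$ has $m$ outputs and $n$ inputs. The operads $\Lie$ and $\Ass$ of Lie and associative algebras have no operations of arity zero; see \cite{LV,Va} for background. All filtrations are increasing, exhaustive and indexed by the non-negative integers. Hence $H^i(\gr\, C)=0$ implies $H^i(C)=0$, and a filtered map is a quasi-isomorphism if its associated graded map is one.

\section{\bf Koszulness of the properad of involutive Lie bialgebras}

\subsection{Involutive Lie bialgebras}
An involutive Lie bialgebra is a Lie algebra $\fg$ with a Lie cobracket $\vartriangle\colon\fg\to\wedge^2\fg$ such that
\[
\vartriangle[x,y]=\mathrm{ad}_x\vartriangle y-\mathrm{ad}_y\vartriangle x
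\qquad\text{and}\qquad [\ ,\ ]\circ\vartriangle=0 .
\]
These axioms present a quadratic properad $\LoB$ with two generators of degree zero. Its quadratic dual is, up to a degree shift, the properad $\Frob$ of Frobenius algebras without unit and counit. The latter is generated by a commutative associative product $\mu$ and a cocommutative coassociative coproduct $\Delta$ subject to $\Delta\mu=(\mu\ot1)(1\ot\Delta)$. By the normal form theorem for Frobenius operations \cite{Ab,Kock}, $\Frob$ has the basis
\begin{equation}\label{e:basis}
f^a_{m,n}=\Delta_m\circ(\mu\circ\Delta)^a\circ\mu_n,\qquad m,n\ge1,\quad a\ge0,
\end{equation}
where $\mu_n$ and $\Delta_m$ are the iterated product and coproduct, and $\mu_1=\Delta_1=1$. Joining $l\geq 1$ outputs of $f^{a'}_{m',n'}$ to inputs of $f^{a''}_{m'',n''}$ gives $f^a_{m,n}$ with
\begin{equation}\label{e:glue}
m=m'+m''-l,\qquad n=n'+n''-l,\qquad a=a'+a''+l-1 .
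\end{equation}

\subsection{The dg properad $\LoB_\infty$}\label{s:cobar}
Dualizing these formulas gives the usual description of the cobar construction; see \cite{DCTT} or \cite[\S2.3]{CMW}. The properad $\LoB_\infty$ is freely generated by corollas
\[
c^a_{m,n},\qquad m,n\ge1,\quad a\ge0,\quad (m,n,a)\neq(1,1,0),
\]
which are skew-symmetric in their $m$ outputs and in their $n$ inputs. We call $a$ the \emph{weight} of the corolla and $\chi=m+n+2a-2\ge1$ its \emph{size}. Its degree is $1-\chi$.

The differential $\delta$ is the sum, with non-zero coefficients, of all \emph{splittings} of vertices. A splitting replaces a vertex $v=c^a_{m,n}$ by two vertices $v'=c^{a'}_{m',n'}$ and $v''=c^{a''}_{m'',n''}$ satisfying \eqref{e:glue}, joins them by $l\ge1$ edges directed from $v'$ to $v''$, and distributes the inputs and outputs of $v$ between them. Note that $\chi(v)=\chi(v')+\chi(v'')$.

As for any quadratic properad generated in degree zero, the natural map
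\[
\pi\colon\LoB_\infty\lon\LoB
\]
is an isomorphism on $H^0$. Thus $\LoB$ is Koszul if and only if $\LoB_\infty$ has no cohomology in non-zero degrees.

It is convenient to allow disconnected graphs. From now on a \emph{graph} is a finite directed graph without directed cycles, with labelled input and output legs, whose vertices are corollas $c^a_{m,n}$. A component may be a bare edge from an input to an output. Put
\[
\Omega(m,n)=\bigoplus_{[\Gamma]}\,(L_\Gamma)_{\Aut\,\Gamma},
\]
where the sum is over isomorphism classes of graphs of arity $(m,n)$, and the line $L_\Gamma$ is the tensor product of the lines spanned by the corollas of $\Gamma$. Then $(\Omega,\delta)$ is the dg prop generated by $\LoB_\infty$. The connected graphs span a direct summand of this complex, namely $\LoB_\infty$.

\subsection{Cubes}
Let $T$ be a finite set. A \emph{cube on $T$} is a complex $C=\bigoplus_{J\subset T}C_J$ in which each $C_J$ is one-dimensional, the differential maps $C_J$ into $\bigoplus_{t\in J}C_{J\setminus\{t\}}$, and each component $C_J\to C_{J\setminus\{t\}}$ is non-zero.

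\begin{lemma}\label{l:cube}
A cube on a non-empty set is acyclic.
\end{lemma}

\begin{proof}
Fix $t\in T$. The $C_J$ with $t\notin J$ span a subcomplex $C'$. Let $C''$ be the span of the others. The component $C''\to C'$ of the differential is bijective, so $C$ is the cone of an isomorphism.
\end{proof}

This lemma does not depend on the values of the coefficients, so we shall not need to know any signs.

\subsection{Reduction to normal graphs}\label{s:normal}
We single out three kinds of corollas: the \emph{Lie vertices} $c^0_{1,n}$, the \emph{coLie vertices} $c^0_{m,1}$, and the \emph{handle} $h=c^1_{1,1}$. A graph is \emph{elementary} if all its vertices are of these kinds. An edge between two vertices is \emph{thin} if it is both the only output of its source and the only input of its target. A graph is \emph{normal} if it is elementary and has no thin edges.

In an elementary graph the thin edges are exactly those going from a Lie vertex or a handle to a handle or a coLie vertex. Hence such a graph is normal if and only if every directed path meets
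\begin{equation}\label{e:order}
\text{first coLie vertices, then at most one handle, then Lie vertices,}
\end{equation}
where any of the three groups may be empty. A Lie vertex splits only into two Lie vertices, and a coLie vertex only into two coLie vertices. The handle has a single splitting, and we rescale $h$ so that
\begin{equation}\label{e:dh}
\delta h=\tfrac12\,c^0_{1,2}\circ c^0_{2,1}.
\end{equation}
All these splittings preserve \eqref{e:order}, so the normal graphs span a subcomplex $N\subset\Omega$.

For a vertex $v$ of weight $a$ and for a graph $\Gamma$, define
\[
\lambda(v)=3^{\chi(v)+a},\qquad\qquad p(\Gamma)=\sum_{P}\ \prod_{v\in P}\lambda(v),
\]
where $P$ runs over the directed paths from an input leg of $\Gamma$ to an output leg.

\begin{lemma}\label{l:paths}
If $\Gamma'$ is obtained from $\Gamma$ by a splitting, then $p(\Gamma')\le p(\Gamma)$. Equality holds if and only if $l=1$ and the new edge is thin.
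\end{lemma}

\begin{proof}
Let $v$ split into $v'$ and $v''$. The size is additive and $a=a'+a''+l-1$, so
\begin{equation}\label{e:lambda}
\lambda(v)=3^{\,l-1}\lambda(v')\lambda(v'').
\end{equation}
Every path in $\Gamma'$ projects to a path in $\Gamma$, and the paths avoiding $v$ are unaffected. Consider a path in $\Gamma$ which enters $v$ by the input $i$ and leaves by the output $j$. In the total contribution of its lifts to $\Gamma'$, the factor $\lambda(v)$ is replaced by
\[
\begin{array}{ll}
l\,\lambda(v')\lambda(v'') & \text{if $i$ is attached to $v'$ and $j$ to $v''$,}\\
\lambda(v') & \text{if both are attached to $v'$,}\\
\lambda(v'') & \text{if both are attached to $v''$,}\\
0 & \text{if $i$ is attached to $v''$ and $j$ to $v'$.}
\end{array}
\]
We have $\lambda(v'),\lambda(v'')\ge3$, and $l<3^{l-1}$ for $l\ge2$. So by \eqref{e:lambda} each of these numbers is at most $\lambda(v)$, with equality only in the first case and only for $l=1$.

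Every pair $(i,j)$ lies on some path, because all vertices have inputs and outputs and there are no directed cycles. Therefore $p(\Gamma')=p(\Gamma)$ exactly when $l=1$, all inputs of $v$ go to $v'$, and all outputs of $v$ go to $v''$. This says that the new edge is thin.
\end{proof}

We call the splittings which preserve $p$ \emph{thin}.

\begin{proposition}\label{p:normal}
The inclusion $N\subset\Omega$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Filter $\Omega$ by $p$. By Lemma \ref{l:paths}, the differential of $\gr\,\Omega$ consists of the thin splittings.

Let $G$ be an elementary graph and $T(G)$ its set of thin edges. These edges form disjoint directed chains whose inner vertices are handles. For $J\subset T(G)$, let $G/J$ be the graph obtained by contracting the edges in $J$ and adding up the weights. Conversely, in an arbitrary graph $\Gamma$ replace each vertex $c^a_{m,n}$ by the chain
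\begin{equation}\label{e:chain}
c^0_{1,n}\lon\underbrace{h\lon\cdots\lon h}_{a}\lon c^0_{m,1},
\end{equation}
omitting the first vertex if $n=1$ and the last if $m=1$. This gives an elementary graph $G$ and a set $J$ of thin edges, namely the new ones. The two constructions $(G,J)\mapsto G/J$ and $\Gamma\mapsto(G,J)$ are mutually inverse and respect isomorphisms.

The thin splittings of $c^a_{m,n}$ have the form $c^{a'}_{1,n}\to c^{a''}_{m,1}$ with $a'+a''=a$. They correspond bijectively to the edges of the chain \eqref{e:chain}. Thus a thin splitting keeps $G$ and removes one element from $J$, and
\[
\gr\,\Omega=\bigoplus_{[G]}\,(C_G)_{\Aut\,G},\qquad\qquad C_G=\bigoplus_{J\subset T(G)}L_{G/J}.
\]
Here $C_G$ is a complex even before taking coinvariants. Indeed, it is the tensor product of the summands of $\gr\,\Omega$ belonging to the maximal chains of $G$ (single vertices included), and a chain with labelled legs has no automorphisms. By the description of the differential just given, $C_G$ is a cube on $T(G)$.

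The summands with $T(G)=\emptyset$ make up $\gr\,N$. All the others are acyclic by Lemma \ref{l:cube}.
\end{proof}

\subsection{Auxiliary complexes}\label{s:W}
The Lie vertices generate the dg operad $\Lie_\infty$, and the coLie vertices generate the same operad with all edges reversed. We recall that $\Lie$ is Koszul, which means that the projection $\Lie_\infty\to\Lie$ is a quasi-isomorphism \cite{GK}. Let $\cO$ be one of the three operads
\[
\Lie_\infty\lon\Lie\lon\Ass,
\]
and let $\beta\in\cO(2)$ be the image of the bracket $c^0_{1,2}$. Let $V$ be the graded vector space spanned by a \emph{plain strand} of degree $0$ and a \emph{marked strand} of degree $-1$. For fixed $m,n$ put
\[
\cO_m(k)=\bigoplus_{[k]=K_1\sqcup\dots\sqcup K_m}\cO(K_1)\ot\dots\ot\cO(K_m),
\qquad
W(\cO)=\bigoplus_{k}\Big(\cO_m(k)\ot V^{\ot k}\ot\cO_n(k)\Big)_{\bS_k},
\]
where the $K_i$ are non-empty and $\bS_k$ relabels the strands in all three factors at once.

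The differential on $W(\cO)$ is the internal differential of $\cO$ plus an operator $\partial$. This operator is $\frac12$ times the sum, with Koszul signs, over the marked strands $s$, of the following operation: replace $s$ by two plain strands $s',s''$, and substitute $\beta(s',s'')$ for $s$ in both outer factors. The total differential squares to zero, since $\beta$ is closed, substitutions at different strands commute, and marked strands have odd degree.

\begin{lemma}\label{l:summand}
There is an isomorphism $N(m,n)\cong W(\Lie_\infty)$. The map $W(\Lie_\infty)\to W(\Lie)$ is a quasi-isomorphism, and $W(\Lie)$ is a direct summand of the complex $W(\Ass)$.
\end{lemma}

\begin{proof}
By \eqref{e:order}, a normal graph consists of $n$ trees of coLie vertices rooted at the input legs and $m$ trees of Lie vertices rooted at the output legs; trees without vertices are allowed. Each leaf of the first forest is joined to a leaf of the second, either directly (a plain strand) or through a handle (a marked strand). This identifies $N(m,n)$ with $W(\Lie_\infty)$, and by \eqref{e:dh} the differentials agree.

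Next, filter by the number of marked strands. Only the internal differential survives on the associated graded complexes. The second claim then follows from the Koszulness of $\Lie$ and the K\"unneth formula.

For the last claim we use the Poincar\'e--Birkhoff--Witt theorem in the following form \cite[Appendix B]{Qu}: the symmetrization map from the symmetric algebra of a Lie algebra $\fg$ to $U\fg$ is a linear isomorphism, natural in $\fg$. Projection to the linear part therefore gives a natural retraction $e\colon U\fg\to\fg$. Take for $\fg$ the free Lie algebra on a finite set $K$, so that $U\fg$ is the free associative algebra on $K$. By naturality, $e$ commutes with rescaling the generators, and so restricts to a retraction $\Ass(K)\to\Lie(K)$ of the multilinear parts. Again by naturality, it commutes with relabelling the generators and with substituting a bracket of two new generators for an old one. Applying $e$ to all $m+n$ operadic factors thus gives a chain map $W(\Ass)\to W(\Lie)$ which is left inverse to the natural map.
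\end{proof}

\begin{proposition}\label{p:words}
The cohomology of $W(\Ass)$ is concentrated in degree zero.
\end{proposition}

\begin{proof}
{\em Step 1: Naming the strands.} A monomial in $W(\Ass)$ is a set of strands arranged in two ways: into $n$ non-empty \emph{input words}, and into $m$ non-empty \emph{output words}. Read the input words one after another and number the strands consecutively, giving two consecutive numbers to each marked strand. Denote the plain strand numbered $i$ by $x_i$, and the marked strand numbered $i,i+1$ by $u_i$. Every strand now has a canonical name, so the coinvariants disappear.

Exchanging the names of two plain strands $s',s''$ shows that, in the coinvariants, inserting $\frac12(s's''-s''s')\ot(s's''-s''s')$ is the same as inserting $(s's''-s''s')\ot s's''$. Hence $\partial$ preserves the set of numbers in each input word, and acts on the output words, with Koszul signs, by
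\[
\partial x_i=0,\qquad \partial u_i=x_ix_{i+1}-x_{i+1}x_i .
\]
Fix these sets of numbers, and call $i$ \emph{admissible} if $i$ and $i+1$ lie in the same set. The corresponding direct summand of $W(\Ass)$ has a basis consisting of the $m$-tuples of non-empty words, in the letters $x_i$ and the letters $u_i$ with $i$ admissible, which use each number exactly once.

\smallskip

{\em Step 2: Colouring the letters.} Colour $x_i$ black if $i$ is odd and white if $i$ is even. Of the two words $x_ix_{i+1}$ and $x_{i+1}x_i$, let $r_i$ be the one which starts with a black letter. For a basis element $w$, let $\widehat w$ be obtained by replacing each $u_i$ with $r_i$. Write the words of $\widehat w$ in a row, and let $q(w)$ be the number of pairs consisting of a black letter and a white letter somewhere to its right.

Of the two terms of $\partial u_i$, the term $\pm r_i$ leaves $\widehat w$ unchanged, and the other lowers $q$ by one. So $q$ defines a filtration. The associated graded complex is the direct sum of the complexes
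\[
C_z=\mathrm{span}\{w:\widehat w=z\},
\]
where $z$ runs over the basis elements without letters $u_i$.

Let $T(z)$ be the set of admissible $i$ such that $r_i$ occurs as two adjacent letters in one of the words of $z$. Two different such subwords cannot overlap: a common letter would be the first letter of one and the second letter of the other, hence both black and white. So for any $J\subset T(z)$ we may replace the subwords $r_i$, $i\in J$, by the letters $u_i$, and we obtain in this way every $w$ with $\widehat w=z$ exactly once. Thus $C_z$ is a cube on $T(z)$. It is acyclic if $T(z)\ne\emptyset$, and otherwise it is spanned by $z$, which has degree zero.
\end{proof}

\subsection{The main theorem}

\begin{maintheorem}\label{t:main}
The map $\pi\colon\LoB_\infty\to\LoB$ is a quasi-isomorphism; that is, the properad of involutive Lie bialgebras is Koszul.
\end{maintheorem}

\begin{proof}
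Proposition \ref{p:normal} and Lemma \ref{l:summand} give
\[
H^\bullet(\Omega(m,n))\cong H^\bullet(N(m,n))\cong H^\bullet(W(\Lie))\subset H^\bullet(W(\Ass)),
\]
and by Proposition \ref{p:words} the last space is concentrated in degree zero. The same is then true of the cohomology of the direct summand $\LoB_\infty(m,n)\subset\Omega(m,n)$. By \S\ref{s:cobar} this proves the theorem.
\end{proof}

\begin{remark}
Changing the degrees of the bracket and the cobracket by even numbers changes the grading of $\LoB_\infty$ but none of its signs. Together with the usual suspension of properads, this shows that the theorem holds whenever the two degrees have the same parity.
\end{remark}

\begin{remark}
If we keep only the corollas of weight zero and the splittings with $l=1$, we obtain the dg properad $\LB_\infty$. Proposition \ref{p:normal} holds for it with the same proof. Its normal graphs have no handles, so the Koszulness of $\Lie$ puts their cohomology in degree zero. This recovers the theorem of \cite{Ko,MaVo}.
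\end{remark}

\section{\bf Properads of Frobenius algebras}

\subsection{The non-unital case}\label{s:frob}
A quadratic properad is Koszul if and only if the homology of its bar construction is concentrated in the part spanned by graphs whose vertices are all decorated by generators \cite{Va}. The size $\chi$ is the number of generators in the monomial \eqref{e:basis}, and the bar construction of $\Frob$ is finite-dimensional in each arity and total size. Its graded dual is $\LoB_\infty$, after a suspension and a regrading by even numbers. The graphs decorated by generators correspond to degree zero. So Theorem \ref{t:main} gives the following.

\begin{corollary}
The properad $\Frob$ is Koszul.
\end{corollary}

\subsection{Units and counits}
Let $u\Frob$, $c\Frob$ and $uc\Frob$ be obtained from $\Frob$ by adding a unit $\eta$, a counit $\epsilon$, or both. Their relations are inhomogeneous. In the curved Koszul duality of \cite{HM}, one passes to the quadratic properads $qu\Frob$, $qc\Frob$ and $quc\Frob$, in which the unit and counit axioms are replaced by
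\[
\mu\circ(\eta\ot1)=0,\qquad(\epsilon\ot1)\circ\Delta=0 .
\]
It is their Koszulness that has to be shown; see \cite[\S2.10]{CMW}.

The properad $uc\Frob$ has the basis \eqref{e:basis} with all $m,n,a\ge0$, where $\mu_0=\eta$ and $\Delta_0=\epsilon$, and compositions are still given by \eqref{e:glue} \cite{Ab,Kock}. The number of generators in $f^a_{m,n}$ is now
\[
\chi=|m-1|+|n-1|+2a .
\]
Apply the triangle inequality to $n-1=(n'-1)+(n''-l)$ and to $m-1=(m''-1)+(m'-l)$. It shows that a composition \eqref{e:glue} satisfies $\chi\le\chi'+\chi''$, with equality if and only if
\begin{equation}\label{e:star}
n'=0\ \Rightarrow\ n=0\qquad\text{and}\qquad m''=0\ \Rightarrow\ m=0 .
\end{equation}
Hence $\chi$ defines a filtration of $uc\Frob$.

The elements $f^a_{m,n}$ also span $quc\Frob$. Indeed, in any monomial we can bring the part made of $\mu$ and $\Delta$ to the form \eqref{e:basis}, and a unit attached to $\mu_n$ with $n\geq2$, or a counit attached to $\Delta_m$ with $m\geq 2$, gives zero. The natural map $quc\Frob\to\gr\,uc\Frob$ sends these elements to a basis, so it is an isomorphism. Thus a composition in $quc\Frob$ is given by \eqref{e:glue} when \eqref{e:star} holds, and vanishes otherwise. The same argument identifies $qu\Frob$ and $qc\Frob$ with the subproperads given by $m\ge1$ and by $n\ge1$ respectively.

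\begin{theorem}
The properads $qu\Frob$, $qc\Frob$ and $quc\Frob$ are Koszul.
\end{theorem}

\begin{proof}
Dualize the bar construction of $quc\Frob$ as in \S\ref{s:frob}. The result is the complex of \S\ref{s:cobar}, except that corollas $c^a_{m,n}$ of degree $1-\chi$ exist for all $m,n,a\ge0$ with $(m,n,a)\ne(1,1,0)$, and that splittings are subject to \eqref{e:star}. We must show that its cohomology lies in degree zero. This will settle the other two cases too: splittings preserve the number of vertices without inputs and the number without outputs, so the other two complexes are direct summands of this one. We go through Section 2 and indicate what has to be added.

\smallskip

{\em Step 1: Normal graphs.} Count the unit $c^0_{1,0}$ as a Lie vertex and the counit $c^0_{0,1}$ as a coLie vertex. Both are closed. By \eqref{e:star}, the other Lie and coLie vertices and the handle have the same splittings as before, so the normal graphs again span a subcomplex.

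To define $p$, attach a fictitious input leg to each vertex without inputs, and a fictitious output leg to each vertex without outputs. Condition \eqref{e:star} says that a splitting creates no new fictitious legs: a fictitious input of $v$ passes to $v'$, and a fictitious output to $v''$. It also makes $\chi$ additive, so \eqref{e:lambda} holds. The proof of Lemma \ref{l:paths} therefore applies. So does the proof of Proposition \ref{p:normal}, since each splitting $c^{a'}_{1,n}\to c^{a''}_{m,1}$ satisfies \eqref{e:star}.

\smallskip

{\em Step 2: The complexes $W(\cO)$.} A normal graph consists of two forests as before, but now some leaves of the coLie forest end in counits and some leaves of the Lie forest start from units. Accordingly we put
\[
W(\cO)=\bigoplus_{k,k',k''}\Big(\cO_m(k+k')\ot V^{\ot k}\ot\cO_n(k+k'')\Big)_{\bS_k\times\bS_{k'}\times\bS_{k''}},
\]
with $\cO_0(0)=\K$. The operator $\partial$ does not involve the extra leaves, and the proof of Lemma \ref{l:summand} is unchanged.

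\smallskip

{\em Step 3: Words.} In Proposition \ref{p:words}, give each counit one number according to its place in the input words, and fix the set of these numbers as well. They are not used in the output words, and $i$ is admissible only if neither $i$ nor $i+1$ is among them. The units appear in the output words as occurrences of one further letter $y$, with $\partial y=0$, which has no number and no colour. The filtration by $q$ and the decomposition into cubes $C_z$ are then exactly as before. Hence the cohomology is concentrated in degree zero.
\end{proof}

\end{document}
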